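\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\II}{{\rm I\!I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Conway-Sloane calculus over valuation rings]{The Conway-Sloane calculus over dyadic fields and valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Conway-Sloane calculus from $\Z_2$ to the integers of every finite extension of $\Q_2$, however ramified, and give a canonical form. All equivalences are generated by multiplying two consecutive entries of a symbol by a suitable unit, together with a similar move on four entries, which is needed exactly when the residue field is $\F_2$. This rests on a version of Witt's chain equivalence theorem for lattices over an arbitrary valuation ring.
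\end{abstract}
\maketitle

\section{Introduction}

\noindent
The purpose of this paper is to remove the restriction to $\Z_2$ from the calculus of Conway and Sloane \cite[ch.~15]{CS}. In that calculus one writes down a symbol for a lattice, and passes to its other symbols by a few simple moves. Allcock, Gal and Mark proved that these moves generate all equivalences, and deduced a canonical form \cite[Thms.~4.4 and~6.2, Cor.~6.4]{AGM}. Over a general dyadic field, the theorems of O'Meara \cite[93:28]{OM} and Beli \cite{B2} test whether two given lattices are isometric. What we add is a complete set of moves and a canonical form.

We begin with an overview. Let $K$ be a finite extension of $\Q_2$, with integers $R$, valuation $v$, uniformizer $\pi$ and residue field $k$, and put $e=v(2)$. Write $(\ ,\ )$ for the Hilbert symbol, and $d(a)=\sup_{t\in K}v(1-t^2/a)$ for the order of the relative quadratic defect.

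\smallskip
\emph{Symbols:}
A symbol is a sequence $[a_1,\dots,a_n]$ in $K^\times/R^{\times2}$. It lists the norms of one of Beli's good bases of norm generators, and it determines the lattice. Put
\[
s_i=v(a_{i+1})-v(a_i),\qquad d_i=d(-a_ia_{i+1}).
\]
A pair $a_i,a_{i+1}$ with $s_i<0$ stands for an indecomposable summand of rank~$2$, and every other entry stands for a summand of rank~$1$. Over $\Z_2$ this amounts to a fine symbol of \cite{AGM}, sorted by scale, with $q^{+2}_\II$ written as $[2q,-q/2]$ and $q^{-2}_\II$ as $[2q,3q/2]$.

\smallskip
\emph{Walking:}
One may multiply $a_i$ and $a_{i+1}$ by any unit $\eta$ with
\begin{equation}\label{EqWalk}
d(\eta)\ge\min\{\tfrac12s_i+e,\ s_i+d_i\},\qquad(\eta,-a_ia_{i+1})=1.
\end{equation}
Over $\Z_2$ this one rule produces giver permutation and all the kinds of sign walking. For example it allows $[1,4]\to[5,20]$ and $[1,2]\to[3,6]$. On $[1,-2]$ it allows only $\eta=\pm1$, which is the exception responsible for the signways of \cite{AGM}.

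\smallskip
\emph{Conversion:}
If $s_i=-s_{i+1}=s_{i+2}$, one may multiply all of $a_i,\dots,a_{i+3}$ by any unit $\eta$ with
\begin{equation}\label{EqConvert}
\begin{gathered}
d(\eta)\ge\min\{\tfrac12s_i+e,\ s_i+d_i,\ d_{i+1},\ s_i+d_{i+2}\},\\
(\eta,a_ia_{i+1}a_{i+2}a_{i+3})=1.
\end{gathered}
\end{equation}
The model is the giver conversion $[1,1,1,1]\to[-1,-1,-1,-1]$. Theorem~\ref{ThmDyadic} says that \emph{over every $K$, walks and conversions generate all equivalences between symbols, and conversions can be omitted if and only if $k\ne\F_2$.}

\smallskip
\emph{Canonical forms:}
To a lattice we attach a base symbol, cut into blocks, and one sign for each block. These data classify lattices. A small correction in each negative block turns the base symbol into a canonical symbol for the lattice (Theorem~\ref{ThmCanonical}).

\smallskip
\emph{Valuation rings:}
That short moves suffice is not a special property of local fields. Let $R$ be any valuation ring. Call a complete flag in a lattice \emph{good} if the determinant of each member has the least valuation possible for its rank. Every nonalternating lattice has good flags, and its symbols come from them by orthogonalization. Theorem~\ref{ThmChain} says that \emph{if $k\ne\F_2$, any two good flags are connected by changing one member at a time.} Each step alters two consecutive entries of the symbol. If $k=\F_2$ one must allow steps that alter four, and these are enough. The ring need not be discrete or henselian, the residue field need not be perfect, and the characteristic is arbitrary.

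\medskip
Section~\ref{SecPicture} discusses earlier work and section~\ref{SecPrelim} contains preliminaries. Section~\ref{SecFlags} introduces good flags and reduces the chain theorem to one lemma. Sections \ref{SecDyadic} and~\ref{SecCanonical} develop the calculus and the canonical form over dyadic fields. The last section proves the lemma.

\section{The wider picture}\label{SecPicture}

\noindent
The genus of a lattice over a number field is described by its completions, and the difficult ones lie over~$2$. O'Meara classified these using Jordan decompositions. Beli introduced bases of norm generators, or BONGs \cite{B1}, and recast the classification in their terms \cite{B2}. The symbols used here are his, as is the description \eqref{EqWalk} of the isometries in rank~$2$. Section~\ref{SecPrelim} and the first half of section~\ref{SecFlags} carry his foundations over to valuation rings. Our description of good BONGs by least determinants is closely related to his inequalities for sublattices \cite[Thm.~2.1(i)]{B3}. For Jordan decompositions over general valuation rings, see Zemel \cite{Z}.

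The closest precedent for Theorem~\ref{ThmDyadic}, apart from \cite{AGM}, is in the closing remarks of \cite{B2}. There Beli states that binary transformations suffice over a dyadic field with $|k|>2$, and gives counterexamples of rank~$4$ when $|k|=2$. We know of no published proof of his statement, and of no earlier complete set of moves for a ramified field with $|k|=2$.

When $R$ is a field of characteristic not~$2$, Theorem~\ref{ThmChain} is Witt's chain equivalence theorem \cite{W}. Rogers and Schlichting \cite{RS} proved a chain lemma for orthogonal bases of unimodular forms over local rings with residue field other than $\F_2$. For the Grothendieck-Witt group in the excluded case, see Nicolas \cite{N}. Their rings are more general than ours. On the other hand, our lattices need not be unimodular or have an orthogonal basis, and the interaction between different scales is the main concern of the calculus.

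The proof of Theorem~\ref{ThmChain} uses no classification theorem. Sections \ref{SecDyadic} and~\ref{SecCanonical} use Beli's. We do not claim that the moves on four entries reduce to multiplications by a unit over every valuation ring.

\section{Preliminaries}\label{SecPrelim}

\noindent
Except in sections \ref{SecDyadic} and~\ref{SecCanonical}, $R$ is any valuation ring, with fraction field $K$, valuation $v$, maximal ideal $\m$ and residue field $k$. A \emph{lattice} $L$ is a free $R$-module of finite rank $n$ with a nondegenerate symmetric $K$-valued bilinear form. We write $Q(x)=x\cdot x$, and $L^*$ for the dual lattice. A \emph{sublattice} is any finitely generated submodule; its determinant is $0$ if it is degenerate.

The \emph{scale} $\sigma(L)$ and \emph{norm} $\nu(L)$ are the least values of $v(x\cdot y)$ and $v(Q(x))$. Both are attained, and $\sigma\le\nu\le\sigma+v(2)$. A \emph{norm generator} is a vector with $v(Q(x))=\nu(L)$. We always assume that $Q$ is not identically zero on the lattice $L$ under study. This excludes only the alternating lattices in characteristic~$2$, which are sums of scaled hyperbolic planes.

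A lattice is \emph{modular} if its Gram matrix is a scalar times an invertible matrix over $R$. A modular sublattice $T$ is an orthogonal summand if all its inner products with $L$ have valuation${}\ge\sigma(T)$. It follows that $L$ is an orthogonal sum of \emph{terms}, meaning lattices of rank~$1$ and modular planes with $\nu>\sigma$. The scales of the terms, repeated according to rank, are the valuations $\sigma_1\le\dots\le\sigma_n$ of the elementary divisors of the Gram matrix. So they are invariants of~$L$. Put
\[
L^\sigma=\{x\in L: v(x\cdot y)\ge\sigma\hbox{ for all }y\in L\}.
\]
The next lemma constructs what Beli calls a maximal norm splitting.

\begin{lemma}\label{LemSplit}
$L$ is an orthogonal sum of terms $T_1,T_2,\dots$ for which both $\nu(T_j)$ and $2\sigma(T_j)-\nu(T_j)$ are finite and nondecreasing in $j$.
\end{lemma}

\begin{proof}
For any decomposition into terms,
\[
\nu(L^\sigma)=\min_T\bigl(\nu(T)+2\max\{0,\sigma-\sigma(T)\}\bigr)<\infty .
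\]
So it is enough to arrange that $\nu(T)=\nu(L^{\sigma(T)})$ for every term, and then sort by scale. Terms of rank~$1$ always satisfy this equality.

Suppose it fails for $T$, with scale $\sigma$ and basis $x,y$. Then another term $T'$ contains a norm generator $z$ of $L^\sigma$. The plane spanned by $x+z$ and $y$ lies in $L^\sigma$, is modular of scale $\sigma$, and has norm $\nu(L^\sigma)$. So it is a summand, and it is either a term satisfying the equality or a sum of two terms of rank~$1$.

Its complement in $T\perp T'$ consists of the vectors $z'-(z'\cdot z)x^*$ with $z'\in T'$, where $x^*,y^*$ is the basis dual to $x,y$. The correction $(z'\cdot z)x^*$ lies in $T$, and $\nu(T)>\nu(T')$. So the complement has the same norm as $T'$, as well as the same elementary divisors. We have therefore reduced the number of failures.
\end{proof}

If $F\subseteq L$ is primitive and nondegenerate, we make $L/F$ a lattice by identifying it with the projection of $L$ orthogonal to $F$. Then $\det L=\det F\cdot\det(L/F)$. A \emph{flag} is a chain $0=L_0\subset\dots\subset L_n=L$ of primitive nondegenerate sublattices with $L_i$ of rank~$i$. Generators $x_i$ of the $L_i/L_{i-1}$ form an orthogonal basis of $L\otimes K$. We put
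\[
a_i=Q(x_i),\qquad r_i=v(a_i),
\]
and call $i$ a \emph{descent} if $r_i>r_{i+1}$. The flag is \emph{greedy} if each $x_i$ is a norm generator of $L/L_{i-1}$; this says that the $x_i$ form a BONG.

\begin{lemma}\label{LemGreedy}
For a greedy flag, the vectors $x_i$ determine $L$. Moreover, for each $i<n$ there is $t_i\in K$ with
\begin{equation}\label{EqLegal}
2t_i\in R,\qquad t_i^2+a_{i+1}/a_i\in R.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $L$ consists of the $y\in L\otimes K$ that project into $L/L_1$ and have $Q(y)\in a_1R$. Such a $y$ is $u+tx_1$ with $u\in L$ and $t\in K$. Expanding $Q(y)/a_1$ shows that $t$ is integral over $R$, so $y\in L$. The first assertion follows by induction. For the second, $L_{i+1}/L_{i-1}$ has a basis $x_i,\ x_{i+1}+t_ix_i$, and \eqref{EqLegal} says that its norm is $r_i$.
\end{proof}

\section{Good flags and their symbols}\label{SecFlags}

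\noindent
A sublattice is \emph{minimal} if its determinant has the least valuation among sublattices of its rank. A flag is \emph{good} if all its members are minimal, and then $[a_1,\dots,a_n]$ is a \emph{symbol} for $L$. A sequence in $K^\times/R^{\times2}$ is \emph{legal} if $r_i\le r_{i+2}$ and \eqref{EqLegal} is solvable, for all $i$. We take $t_i=0$ when $i$ is not a descent. At a descent, $r_i-r_{i+1}=-2v(t_i)\le2v(2)$, and we call the descent \emph{even} if equality holds.

\begin{lemma}\label{LemModel}
Let $x_1,\dots,x_n$ be orthogonal vectors whose norms form a legal sequence. Put $f_1=x_1$ and $f_{i+1}=x_{i+1}+t_ix_i$, and let $L_i$ be the span of $f_1,\dots,f_i$. Then these form a good flag of $L=L_n$. More precisely, the quadratic form induced on $\Lambda^iL$ takes values in $a_1\cdots a_iR$. If $2\in\m$ and $i$ is not an even descent, then its polar form takes values in $a_1\cdots a_i\m$.
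\end{lemma}

\begin{proof}
No two descents are consecutive. At a descent $j$, the vectors $f_j,f_{j+1}$ span a term of norm $r_j$ and scale $(r_j+r_{j+1})/2$. The other $f_j$ span terms of rank~$1$. These terms are orthogonal, and $r_j\le r_{j+2}$ implies that they are sorted by scale.

Thus every $i\times i$ minor of the Gram matrix has valuation at least $\sigma_1+\dots+\sigma_i$. This equals $r_1+\dots+r_i$ unless $i$ is a descent, when it is smaller by $(r_i-r_{i+1})/2\le v(2)$. The coefficients of the polar form are twice these minors, so they are as required.

It remains to bound the principal minor on a set $I$ of $i$ indices. If $j\notin I$ is a descent and $j+1\in I$, then replacing $j+1$ by $j$ does not increase the valuation. After these replacements the valuation is $\sum_{j\in I}r_j$. Consider a maximal run $j,\dots,l$ of consecutive elements of $I$, with $j>1$. We have $r_{j-1}\le r_j$, and hence $r_{j-1}\le r_l$. So shifting the run left by~$1$ does not increase its sum. Shifting any run left by~$2$ does not either. Shifting all the runs into $\{1,\dots,i\}$ gives $\sum_{j\in I}r_j\ge r_1+\dots+r_i$.
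\end{proof}

\begin{theorem}[Symbols]\label{ThmSymbols}
$L$ has a good flag. A flag is good if and only if it is greedy and $r_i\le r_{i+2}$ for all $i$. The symbols are exactly the legal sequences, and a symbol determines its lattice up to isometry.
\end{theorem}

\begin{proof}
A good flag is greedy, by the multiplicativity of determinants. Suppose a flag is greedy and $r_i\le r_{i+2}$. Its sequence is legal, so Lemma~\ref{LemModel} builds a lattice with a good flag from the same $x_i$. By Lemma~\ref{LemGreedy} this lattice is $L$. So the given flag is good.

Now run through the terms of Lemma~\ref{LemSplit} in order, taking a norm generator first in each. The first entry of a term has valuation $\nu$ and its last has valuation $2\sigma-\nu\le\nu$. Since both are nondecreasing, the resulting flag is greedy and has $r_i\le r_{i+2}$. So it is good. All good flags have the same $r_i$, and the remaining assertions follow.
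\end{proof}

Scaling a lattice scales the entries of its symbol. For a direct sum, one pools the terms and applies the proof of Lemma~\ref{LemSplit}, which takes at most one step for each term of rank~$2$. The annihilators in $L^*$ of the members of a good flag have determinants $\det L_i/\det L$, so they form a good flag, with symbol $[a_n^{-1},\dots,a_1^{-1}]$.

\begin{lemma}\label{LemExtend}
If $L_1\subset\dots\subset L_{i+1}$ are minimal, of ranks $1,\dots,i+1$, then some good flag begins with $L_1,\dots,L_i$.
\end{lemma}

\begin{proof}
Continue $L_1,\dots,L_i$ by a good flag of $L/L_i$, with valuations $r'_{i+1},\dots,r'_n$. The resulting flag is greedy. Write $r_j$ for the valuations of a good flag of $L$. Since $L_{i+1}$ is minimal, $r'_{i+1}=r_{i+1}\ge r_{i-1}$. Comparing determinants in rank $i+2$ then gives $r'_{i+2}\ge r_{i+2}\ge r_i$. So Theorem~\ref{ThmSymbols} applies.
\end{proof}

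A good flag induces a good flag on each $L_j/L_i$. Replacing this by another good flag of $L_j/L_i$ preserves the valuations of all determinants, so it gives a good flag of $L$. We call this a \emph{move of width $j-i$}. On symbols, it replaces $j-i$ consecutive entries by any other symbol for the lattice they represent. In rank~$2$ every norm generator begins a good flag. So a move of width~$2$, or \emph{walk}, multiplies $a_i$ and $a_{i+1}$ by any unit of the form
\[
(X+t_iY)^2+Y^2a_{i+1}/a_i,\qquad X,Y\in R.
\]

\begin{theorem}[Equivalence of good flags]\label{ThmChain}
Over any valuation ring, any two good flags of $L$ are related by a sequence of walks if $k\ne\F_2$, and by a sequence of moves of width at most~$4$ if $k=\F_2$. Hence two symbols represent isometric lattices if and only if they are related by such moves. For every $R$ with $k=\F_2$, the statement about flags is false with $3$ in place of~$4$.
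\end{theorem}

Call two good flags \emph{linked} if they are joined by a chain of good flags in which consecutive ones share a member other than $0$ and $L$. The substance of the theorem is the following lemma. Its proof, in section~\ref{SecProof}, does not use the intervening sections.

\begin{lemma}[Linking]\label{LemLink}
If $n\ge3$ then any two good flags of $L$ are linked, except possibly when $k=\F_2$ and one of the following holds.
\begin{enumerate}
\item[(a)] $n\le4$ and $1$ is an even descent, or $n=3$ and $2$ is an even descent.
\item[(b)] $n=4$, $r_1=r_3$, $r_2=r_4$, and there is no even descent.
\end{enumerate}
In case {\rm(a)}, if $R$ is the ring of integers of a finite extension of $\Q_2$, then any two good flags are related by linking and isometries of $L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmChain}]
If $n$ is at most the allowed width then one move suffices. Otherwise all good flags are linked. Two flags that share $L_i$ are related by the allowed moves, by induction applied to $L_i$ and $L/L_i$.

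For the last assertion take $L=R^4$ with the standard form. The vectors $x_i$ of a good flag reduce to an orthonormal basis of $\F_2^4$, and every orthonormal basis arises. In dimension at most~$3$ an orthonormal basis over $\F_2$ is unique up to order. So moves of width at most~$3$ preserve the set of reductions. But the four vectors of weight~$3$ form a second orthonormal basis of $\F_2^4$.
\end{proof}

\section{Dyadic symbols}\label{SecDyadic}

\noindent
In this section and the next, $K$ is a finite extension of $\Q_2$, and we use the notation of the introduction. Condition \eqref{EqLegal} is solvable just when $s_i\ge-2e$ and $s_i+d_i\ge0$.

We recall some standard facts; see \cite[\S63]{OM} and \cite[\S1]{B2}. We have $d(ab)\ge\min\{d(a),d(b)\}$, so the square classes of units with $d\ge t$ form a group $U_t$. If $v(a)$ is odd then $d(a)=0$, and on units $d$ takes the values $1,3,\dots,2e-1,2e,\infty$. For odd $t$ with $0<t<2e$, we have $d(1+\pi^t)=t$ and $U_t/U_{t+1}\cong k$. If $d(a)+d(b)>2e$ then $(a,b)=1$. In the other direction,
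\begin{equation}\label{EqPairing}
\hbox{if $d(a)$ is odd, then $(a,b)=-1$ for some $b$ with $d(b)=2e-d(a)$.}
\end{equation}

For a symbol $a$ and $0<i<n$, put $m_i=(r_i+r_{i+1})/2$ and
\begin{gather*}
w_i=\min\Bigl\{e,\ \min_{0<j<n}\bigl(\tfrac12s_j+d_j+|m_i-m_j|\bigr)\Bigr\},\\
\alpha_i=w_i+\tfrac12s_i,\qquad \tau_i=w_i-\tfrac12s_i .
\end{gather*}
Since the $m_i$ are nondecreasing, this is a rewriting of Beli's definition of $\alpha_i$. By \cite[Lemma~2.7]{B2}, $\alpha_i\ge0$, and $\alpha_i$ is an odd integer if $w_i<e$. Clearly $w_i\le w_l+|m_i-m_l|$ for all $i,l$. Also
\begin{equation}\label{EqTau}
d_i\ge\tau_i,\qquad \alpha_l-\tau_i=w_l+|m_i-m_l|-w_i\ge0\quad\hbox{for }l=i\pm1.
\end{equation}

\begin{theorem}[Beli {\cite[Thm.~3.1]{B2}}]\label{ThmBeli}
Symbols $a,b$ represent isometric lattices if and only if they define isometric diagonal forms over $K$, have the same $r_i$ and $\alpha_i$, and satisfy
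\begin{enumerate}
\item $d(a_1\cdots a_i\,b_1\cdots b_i)\ge\alpha_i$ for $0<i<n$;
\item $\langle a_1,\dots,a_i\rangle$ represents $\langle b_1,\dots,b_{i-1}\rangle$ over $K$, whenever $1<i<n$ and $\alpha_{i-1}+\alpha_i>2e$.
\end{enumerate}
\end{theorem}

It is convenient to record a symbol by its $r_i$ and the square classes
\[
\delta_i=(-1)^{i(i-1)/2}a_1\cdots a_i\qquad(0\le i\le n).
\]
Then $-a_ia_{i+1}=\delta_{i-1}\delta_{i+1}$, and a walk changes a single $\delta_i$. Put
\[
H=\prod_{i=1}^n(\delta_{i-1},\delta_i).
\]
By bilinearity, $H$ differs from the Hasse invariant $\prod_{i<j}(a_i,a_j)$ by a factor depending only on $n$ and $\delta_n$. So $n$, $\delta_n$ and $H$ classify the form over~$K$.

\begin{lemma}[Walking and conversion]
The walks are exactly the operations \eqref{EqWalk}. Each conversion \eqref{EqConvert} is a move of width~$4$.
\end{lemma}

\begin{proof}
The first assertion is Theorem~\ref{ThmBeli} for $n=2$. For the second we may take $n=4$ and $i=1$. The minimum in \eqref{EqConvert} is $\alpha_1=\alpha_3$. Conversion preserves every $d_j$, hence legality and every $\alpha_j$. It multiplies $\delta_1$ and $\delta_3$ by $\eta$, and $H$ by $(\eta,\delta_4)=1$. Condition (2) is vacuous, because $\alpha_1+\alpha_2=2w_1\le2e$.
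\end{proof}

\begin{theorem}[Equivalence of dyadic symbols]\label{ThmDyadic}
Over any finite extension of $\Q_2$, two symbols represent isometric lattices if and only if they are related by a sequence of walks \eqref{EqWalk} and conversions \eqref{EqConvert}. Walks alone suffice for all lattices if and only if $k\ne\F_2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ThmChain} we may assume $k=\F_2$. We repeat the induction in its proof, noting that isometries of $L$ do not change symbols. This leaves only case (b) of Lemma~\ref{LemLink}, and we may use the theorem in rank~$3$.

In that case the $w_i$ have a common value $w$, and $|s_i|<2e$. The $s_i$ are even, since a negative odd $s_i$ is illegal. Write
\[
\alpha=\alpha_1=\alpha_3=\tau_2,\qquad\alpha'=\alpha_2=\tau_1=\tau_3 .
\]
All symbols for $L$ have the same $\delta_4$ and $H$, and the same cosets $\delta_iU_{\alpha_i}$. Every change below stays within these cosets. Put $p_i=1$ if $d_i=\tau_i$, and $p_i=0$ otherwise. A \emph{flip} at $i$ multiplies $\delta_i$ by a unit of defect exactly $\alpha_i$. When $\alpha,\alpha'$ are odd, a flip toggles $p_{i-1}$ and $p_{i+1}$ because $k=\F_2$, and $p_1\ne p_3$ just when $d(\delta_4)=\alpha'$.

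First suppose $w=e$, so that $\alpha+\alpha'=2e$ and $0<\alpha<2e$. Multiplying $\delta_i$ by any element of $U_{\alpha_i+1}$ is a walk. If $\alpha$ is even then $U_{\alpha_i+1}=U_{\alpha_i}$ and we are done. If $\alpha$ is odd, a flip at $i$ multiplies $H$ by $(-1)^{p_i}$, and is a walk when $p_i=0$. Up to walks, two symbols with the same pattern $p_1p_2p_3$ are equal or differ by flips at both $1$ and~$3$. This double flip is a conversion if $p_1=p_3$, and changes $H$ otherwise. So symbols for $L$ with the same pattern are related by our moves. Walks connect the patterns as follows:
\[
110\leftrightarrow100\leftrightarrow001\leftrightarrow011,
\qquad 010\leftrightarrow000\leftrightarrow101 .
\]
The remaining pattern $111$ comes from $101$ by a flip that changes $H$. So it cannot occur for the same lattice as any other pattern. This finishes the case $w=e$.

Now suppose $w<e$. Then $\alpha,\alpha'$ are odd, $\alpha+\alpha'\le2e-2$, and some $p_i$ is~$1$. Theorem~\ref{ThmBeli} and the rank~$3$ case show that the following changes are products of walks, provided they preserve $H$:
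\begin{enumerate}
\item[(L)] changing $\delta_1,\delta_2$, with $(p_1,p_2)\ne(0,0)$ before and after;
\item[(R)] changing $\delta_2,\delta_3$, with $(p_2,p_3)\ne(0,0)$ before and after.
\end{enumerate}
When $p_2=1$, \eqref{EqPairing} lets us give $H$ either value by adjusting $\delta_2$. So (L) or (R) brings any symbol for $L$ to one with $p_2=1$. If two such symbols have the same $\delta_1$ modulo $U_{\alpha+1}$, then (L) makes their $\delta_1$ equal, and (R) makes them identical.

It remains to flip $\delta_1$ and end with $p_2=1$. If $d(\delta_4)=\alpha'$, then \eqref{EqPairing} and $2e-\alpha'>\alpha$ provide $\eta$ with $d(\eta)=\alpha$ and $(\eta,\delta_4)=1$. We convert by $\eta$. Otherwise $p_1=p_3$ throughout. We use (L) to reach $(p_1,p_2)=(1,0)$, correcting $H$ by multiplying $\delta_1$ by a unit of defect $2e-\alpha'$ if necessary. This flips $\delta_1$. Now $p_3=1$, so (R) restores $p_2=1$.

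Finally we show that conversions are needed. If $e=1$, then a walk between entries congruent to $1$ mod~$4$ has $\eta\equiv1$ mod~$4$. So walks cannot achieve $[1,1,1,1]\to[-1,-1,-1,-1]$. If $e\ge2$, put $u=1+\pi$ and note that $-1\in U_2$. Conversion by $-u$ gives
\[
[1,1,1,u]\to[-u,-u,-u,-1].
\]
A walk between two units in the same coset of $U_2$ has $\eta\in U_2$. As there are only two cosets, walks preserve the number of entries outside $U_2$. But this conversion changes that number from $1$ to~$3$.
\end{proof}

\section{Canonical forms}\label{SecCanonical}

\noindent
Cut the set $\{1,\dots,n-1\}$ between $i-1$ and $i$ whenever $\alpha_{i-1}+\alpha_i>2e$. We call the pieces \emph{blocks}. They play the role of compartments, with $H$ in place of the oddity. Given $\eta_i\in U_{\alpha_i}$ for $0<i<n$, write $a\eta$ for the sequence got from $a$ by multiplying each $\delta_i$ by $\eta_i$, keeping $\delta_n$ and the $r_i$. For a block $C$, put
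\[
\varphi_C(a,\eta)=\prod_{i\in C}(\eta_i,\delta_{i-1}\delta_{i+1})
\prod_{i,\,i+1\in C}(\eta_i,\eta_{i+1}).
\]
This is the change in $H$ caused by the $\eta_i$ with $i\in C$. The groups $U_{\alpha_i}$ on the two sides of a cut are orthogonal. Therefore the total change in $H$ is $\prod_C\varphi_C$, and
\begin{equation}\label{EqCocycle}
\varphi_C(a,\eta\eta')=\varphi_C(a,\eta)\,\varphi_C(a\eta,\eta').
\end{equation}
For $b=a\eta$, condition (2) of Theorem~\ref{ThmBeli} says that the product of the $\varphi_C$ to the left of each cut is~$1$. So the symbols for $L$ are exactly the legal sequences $a\eta$ that have the same $\alpha_i$ as $a$ and satisfy $\varphi_C(a,\eta)=1$ for all $C$.

One would like to normalize each $\delta_i$ within its coset, but this can change the $\alpha_i$. The trouble is confined to the set
\[
E=\{\,i:\ 1<i<n,\ r_{i-1}=r_{i+1},\ w_i<e\,\}.
\]
For $i\in E$ we have $w_{i-1}=w_i$ and $\tau_{i-1}=\alpha_i$. Also $\alpha_{i-1}$ and $\alpha_i$ are odd, with sum at most $2e-2$. In particular $i-1$ and $i$ lie in the same block.

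\begin{lemma}\label{LemExact}
Suppose $b=a\eta$ has $d_{i-1}(b)=\alpha_i$ for every $i\in E$. Then $b$ is legal and has the same $\alpha_i$ as $a$.
\end{lemma}

\begin{proof}
Unmarked quantities refer to $a$. By \eqref{EqTau}, $d_j(b)\ge\tau_j$ for all $j$. So $s_j+d_j(b)\ge\alpha_j\ge0$ and $b$ is legal. It also follows that $w_i(b)\ge w_i$. Call $i$ \emph{bad} if this inequality is strict. If $i$ is bad and $w_i=w_l+|m_i-m_l|$, then $l$ is bad too.

Suppose $i$ is bad, with $w_i$ as small as possible. Since $w_i<e$, some $j$ has $w_i=\frac12s_j+d_j+|m_i-m_j|$. This forces $d_j=\tau_j$ and $w_i=w_j+|m_i-m_j|$. So $j$ is bad and $w_j=w_i$. As $j$ is bad, $d_j(b)>d_j$, which requires $\alpha_l\le\tau_j$ for some $l=j\pm1$. By \eqref{EqTau}, $w_j=w_l+|m_j-m_l|$. So $l$ is bad, and $m_l=m_j$ by minimality. Thus $h=\max\{j,l\}$ lies in $E$. But then $d_{h-1}(b)=\tau_{h-1}$, so $h-1$ is not bad, a contradiction.
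\end{proof}

Fix $\pi$ and an ordering of $K^\times/K^{\times2}$ once and for all. The \emph{base symbol} $a^\circ$ has the same $r_i$ and $\delta_n$ as $a$. Its other classes are defined from left to right by
\[
\delta_i^\circ=
\begin{cases}
(1+\pi^{\alpha_i})\,\delta^\circ_{i-2}&\hbox{if $i\in E$,}\\
\hbox{the least element of $\delta_iU_{\alpha_i}$}&\hbox{otherwise.}
\end{cases}
\]
For $i\in E$, \eqref{EqTau} gives $d_{i-1}\ge\alpha_i$, and $\alpha_{i-2}\ge\alpha_i$ if $i>2$. By induction $\delta_i^\circ\in\delta_iU_{\alpha_i}$ for all $i$. So $a=a^\circ\theta$ for a unique $\theta$, and by the lemma $a^\circ$ is legal and has the same $\alpha_i$. The \emph{sign} of a block $C$ is $\varphi_C(a^\circ,\theta)$.

A \emph{correction} for $C$ is a tuple $(\eta_i)_{i\in C}$, trivial outside at most two consecutive places, with $\varphi_C(a^\circ,\eta)=-1$. We require $\eta_i\in U_{\alpha_i+1}$ for all $i\in C$ if $C$ meets $E$, and $\eta_i\in U_{\alpha_i}$ if it does not. The \emph{canonical form} of $a$ is got from $a^\circ$ by applying the lexicographically first correction in each negative block.

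\begin{theorem}[Canonical form]\label{ThmCanonical}
The canonical form of $a$ exists, and is a symbol for the same lattice as $a$. For two symbols the following are equivalent: their lattices are isometric; they have the same base symbol and signs; they have the same canonical form.
\end{theorem}

\begin{proof}
We first show that a negative block $C$ has a correction. If some $i\in C$ lies in $E$, then $d(\delta_{i-2}^\circ\delta_i^\circ)=\alpha_i$. By \eqref{EqPairing} there is a correction supported at $i-1$, of defect $2e-\alpha_i>\alpha_{i-1}$. If $C$ misses $E$ and has no correction, then each factor in the definition of $\varphi_C(a^\circ,\cdot)$ is identically~$1$. So $C$ is positive.

Write $a^\circ\eta$ for the canonical form, and let $i\in E$. Then $d(\eta_i)>\alpha_i$ by definition. We claim that $d(\eta_{i-2})>\alpha_i$ too, if $i>2$. If $i-2$ is in the block of $i$, this follows from $\alpha_{i-2}\ge\alpha_i$. If not, then $\alpha_{i-2}>2e-\alpha_{i-1}>\alpha_i$. So Lemma~\ref{LemExact} applies to the canonical form. It has the same signs as $a$, so by \eqref{EqCocycle} it represents the same lattice.

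The base symbol depends only on $\delta_n$, the $r_i$, the $\alpha_i$ and the cosets $\delta_iU_{\alpha_i}$, all of which are invariants of the lattice. By \eqref{EqCocycle} the signs are invariants too. These data determine the canonical form, which determines the lattice.
\end{proof}

\begin{example}
Take $K=\Q_2(\sqrt2)$, $\pi=\sqrt2$, $u=1+\pi$ and $a=[1,1,1,u]$. Here $d(-1)=3$, $(-1,-1)=1$ and $(-1,u)=-1$. All $\alpha_i$ equal~$1$, there is one block, and $E=\{2,3\}$. If $1$ comes first in the ordering, then $\delta_1^\circ,\dots,\delta_4^\circ$ are $1,u,u,u$, and $a^\circ=[1,-u,1,-1]$. We find $H(a)=-1$ and $H(a^\circ)=1$, so the block is negative. The correction $\eta_1=-1$ gives the symbol $[-1,u,1,-1]$ for our lattice. As a check, this is a rearrangement of $[-1,-1,1,u]$, which is one walk away from~$a$.
\end{example}

\section{Equivalences between good flags}\label{SecProof}

\noindent
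We now prove Lemma~\ref{LemLink}, with $R$ again an arbitrary valuation ring. Fix a good flag of $L$ and the basis $f_i$ of Lemma~\ref{LemModel}, and put $V=L/\m L$. By that lemma, dividing the form on $\Lambda^iL$ by $a_1\cdots a_i$ and reducing gives a quadratic form $q_i$ on $\Lambda^iV$. Vectors $y_1,\dots,y_i$ span a minimal sublattice of rank $i$ just when $q_i(y_1\wedge\dots\wedge y_i)\ne0$. If $k$ is finite of characteristic~$2$ and $i$ is not an even descent, then $q_i$ is the square of a linear form. When this applies we write $q_1=\lambda^2$ and $q_2=\beta^2$, and regard $\beta$ as an alternating form on $V$.

Call $x\in L$ \emph{good} if it spans the first member of a good flag. By Lemma~\ref{LemExtend}, for $n\ge2$ this means that $q_1(x)\ne0$ and $q_2(x\wedge\cdot)\ne0$. Then $L/x=L/Rx$ has valuations $r_2,\dots,r_n$, and its forms are the $q_{i+1}(x\wedge\cdot)$ up to nonzero scalars. The good flags beginning with $x$ are linked to each other, so we may speak of linked good vectors.

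For $n\ge3$, call $x,y$ \emph{neighbors} if
\[
q_1(x),\quad q_1(y),\quad q_2(x\wedge y),\quad q_3(x\wedge y\wedge\cdot)
\]
are all nonzero. Equivalently, $x$ is good and $y$ is a norm generator whose image in $L/x$ is good. By Lemma~\ref{LemExtend}, $x$ and $y$ then begin good flags that share their span, so they are linked. Goodness and being neighbors depend only on the images in $V$.

\begin{lemma}\label{LemAuto}
Suppose $n\ge2$. If $2\notin\m$, or if $2$ is an even descent, then every norm generator is good. If $1$ is an even descent, then every modular plane $P\subseteq L$ of scale $\sigma_1$ is a member of a good flag.
\end{lemma}

\begin{proof}
In the first situation $r_1=\sigma_1$ and $r_2=\sigma_2+v(2)$. A norm generator $x$ spans a summand, and $x^\perp$ has scale $\sigma_2$. So $\nu(x^\perp)\le r_2$ and $x$ lies in a minimal plane.

In the second, $P$ is minimal, and it contains a norm generator because $\nu(P)\le\sigma_1+v(2)=r_1$. If $n\ge3$ then $L^{\sigma_3}=sP\perp P^\perp$, where $v(s)=\sigma_3-\sigma_1$. We have $\nu(sP)\ge\sigma_3+v(2)\ge\nu(P^\perp)$. So $\nu(P^\perp)=\nu(L^{\sigma_3})$ is independent of $P$, and taking $P=L_2$ shows that it is $r_3$. Now apply Lemma~\ref{LemExtend}.
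\end{proof}

\begin{lemma}\label{LemCount}
Suppose $k$ is finite of characteristic~$2$, and $n\ge2$.
\begin{enumerate}
\item If $1$ is not an even descent, then the good vectors in $V$ are those outside $\ker\lambda$ and a subspace of codimension at least~$2$.
\item If $|k|\ge4$, then more than half of the vectors in $V$ are good.
\item If $k=\F_2$ and $n\ge3$, then $V$ has at least two good vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the subspace is $0$ if $2$ is an even descent, and the radical of $\beta$ otherwise. Put $h=|k|$. In the situation of (1) we get (2) from $h^{-1}+h^{-2}<\frac12$, and (3) from the two norm generators of $L_2$ mod~$\m$.

Now suppose $1$ is an even descent. By Lemma~\ref{LemAuto}, a norm generator is good if its component $p$ in $L_2/\m L_2$ is nonzero. Fix the other component. Then we must exclude $p=0$ and the solutions of $q_1(p)=c$, for some $c\in k$. If $c=0$ these lie on at most two lines. Otherwise each of the $h+1$ lines through $0$ contains at most one solution. For $h\ge4$ this leaves at least $(h-1)^2>h^2/2$ choices, proving (2). For (3), $f_1$ is good, and the modular plane spanned by $f_1+f_3$ and $f_2$ contains a different good vector.
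\end{proof}

\begin{lemma}\label{LemLarge}
If $k\ne\F_2$ and $n\ge3$, then any two good vectors $x,x'$ are linked.
\end{lemma}

\begin{proof}
If $k$ is infinite, the neighbors of $x$ and those of $x'$ form nonempty Zariski open subsets of $V$. So they meet.

Suppose $k$ is finite of characteristic~$2$. If $1$ is not an even descent, then the affine hyperplane $\lambda=1$ maps bijectively onto $V/kx$. By Lemma~\ref{LemCount}(2) for $L/x$, more than half of it consists of neighbors of $x$. The same holds for $x'$, so there is a common neighbor. If $1$ is an even descent, note that two hyperplanes cover at most half of $V$. So some good $y$ has $v(x\cdot y)=v(x'\cdot y)=\sigma_1$. It is a common neighbor by Lemma~\ref{LemAuto}.

Suppose $k$ has odd characteristic, and scale so that $a_1=1$. By Lemma~\ref{LemAuto} for $L$ and $L/x$, norm generators are neighbors as soon as they span a minimal plane. First assume $r_2>0$, and put $M=f_1^\perp$. Up to units, the good vectors are the $f_1+u$ with $u\in M$. The Gram determinant of $f_1+u$ and $f_1+u'$ is $Q(u-u')$ plus a term of valuation at least $2r_2$. So they are neighbors if $u-u'$ is a norm generator of $M$. Such vectors generate $M$ as a group: if $u$ is not one, then $u+cf_2$ is one for some unit $c$. So all good vectors are linked.

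Now assume $r_2=0$, and work with the reduced form on $V$. If $x,x'$ are not neighbors, then after rescaling $x'$ we have $x'=x+u$ with $u\cdot x=Q(u)=0$. A vector $y\in x^\perp$ is a common neighbor if $Q(y)\ne0$ and $Q(x)Q(y)\ne(y\cdot u)^2$. If $u$ is in the radical, any nonisotropic $y\in x^\perp$ will do. Otherwise choose $y\in x^\perp$ with $y\cdot u=1$. Adding multiples of $u$ gives $Q(y)$ any value in $k$, and only two values are forbidden.
\end{proof}

From here on $k=\F_2$.

\begin{lemma}\label{LemEven}
Lemma~\ref{LemLink} holds if $1$ or $2$ is an even descent.
\end{lemma}

\begin{proof}
Suppose $1$ is an even descent, and scale so that $\sigma_1=0$. Then $r_1=-r_2=v(2)$. By Lemma~\ref{LemAuto} we must link any two unimodular planes. Take a basis vector from each. Since $V$ is not a union of two hyperplanes, some vector has unit inner product with both, and spans a unimodular plane with each. So it suffices to treat two planes that share a basis vector $x$. If $x$ is a norm generator they are linked, so assume $Q(x)\in2\m$.

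Let $x,y$ be a basis for the first plane $P$, and put $M=P^\perp$. The second plane is $P_u=Rx+R(y+u)$ for some $u\in M$. Let $(M_i)$ be any good flag of $M$. Then
\[
\det(P_u+M_i)=\det P\,\det M_i+Q(x)\det(u,M_i),
\]
where the last factor is the Gram determinant of $u$ and a basis for $M_i$. That factor is zero or has valuation at least $v(\det M_i)+r_{i+3}$. Since $r_{i+3}\ge r_2=-v(2)$, the first summand has the smaller valuation. So for every $u$, the $P_u+M_i$ belong to a good flag through $P_u$. In particular $P_u$ and $P_{u'}$ are linked whenever $u-u'\in M_{n-3}$.

If $n\ge5$, Lemma~\ref{LemCount}(3) for $M^*$ gives two choices of the hyperplane $M_{n-3}$ that differ mod~$\m$. Their sum is $M$, so all the $P_u$ are linked.

Over a dyadic field we can argue differently, for any $n$. By Hensel's lemma $P$ and $P_u$ are both hyperbolic planes. The lattice $P_u^\perp=L/P_u$ is $M$ with the form $Q(z)-c(z\cdot u)^2$, where $c=Q(x)/\det P_u\in2\m$. As $Q(u)\in2R$, Hensel's lemma gives $t\in\m$ with $2t+t^2Q(u)=-c$. Then $z\mapsto z+t(z\cdot u)u$ is an isometry from this lattice onto $M$. So an isometry of $L$ carries $P_u$ to $P$, as required in case (a).

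Now suppose $2$ is an even descent. If $n=3$, apply the above to $L^*$. If $n\ge4$, scale so that $a_1=1$, and put $M=f_1^\perp$, which has scale $\sigma_2>0$. Up to units, the good vectors are all the $f_1+u$ with $u\in M$. The lattice $L/(f_1+u)$ is $M$ with its inner products altered by terms of valuation at least $2\sigma_2$. So a modular plane $P\subseteq M$ of scale $\sigma_2$ remains one there. By Lemma~\ref{LemAuto}, $R(f_1+u)+P$ belongs to a good flag beginning with $f_1+u$. Hence $f_1+u$ and $f_1+u'$ are linked if $u-u'\in P$. This suffices, because the planes with bases $f_2,f_3$ and $f_2+f_j,f_3$, for $j\ge4$, together span $M$.
\end{proof}

In the remaining case, a determinant identity controls $q_3$.

\begin{lemma}\label{LemWedge}
Suppose $n\ge3$ and neither $1$ nor $2$ is an even descent. If $r_1<r_3$ then $\lambda\wedge\beta=0$. If $r_1=r_3$ then $\lambda\wedge\beta=q_3$.
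\end{lemma}

\begin{proof}
Let $(g_{ij})$ be the Gram matrix of $y_1,y_2,y_3\in L$, and let $D_i$ be the principal minor that omits $y_i$. Then
\[
\det(g_{ij})=\sum_i g_{ii}D_i+2\bigl(g_{23}(g_{12}g_{13}-g_{11}g_{23})-g_{11}D_1\bigr).
\]
The last term has valuation at least $v(2)+\sigma_1+(\sigma_1+\sigma_2)$. This exceeds $r_1+(r_1+r_2)$, because at most one of $1,2$ is a descent and it is not even. Divide by $a_1^2a_2$ and reduce mod~$\m$. The right side becomes $(\lambda\wedge\beta)(y_1,y_2,y_3)$. The left side becomes $0$ if $r_1<r_3$, and $q_3(y_1\wedge y_2\wedge y_3)$ if $r_1=r_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemLink}]
By Lemmas \ref{LemLarge} and~\ref{LemEven} we may assume that $k=\F_2$ and that neither $1$ nor $2$ is an even descent. Let $A\subset V$ be the affine hyperplane $\lambda=1$. For any good flag, the image of $L_2$ meets $A$ in two neighbors $x,x'$, where $x$ comes from $L_1$. So every good vector has a neighbor, and linking depends only on images in $V$. Let $C\subseteq A$ be the class of $x$. We will show that $C$ contains more than half of $A$, except in case (b). Since the flag was arbitrary, there is then only one class.

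Put $A_x=\{y\in A:\beta(x,y)=1\}$. This is half of $A$, and it contains $x'$ but not $x$. Define $A_{x'}$ in the same way.

Suppose $r_1<r_3$. Evaluating $\lambda\wedge\beta=0$ at $(x,x',y)$ shows that $A_x$ and $A_{x'}$ partition $A$. By Lemma~\ref{LemCount}(1) for $L/x$, at least three quarters of $A_x$ consists of neighbors of $x$. The same holds for $x'$, so $C$ contains at least three quarters of $A$.

Suppose $r_1=r_3$, so that $q_3=\lambda\wedge\beta$. Then $y\in A_x$ is a neighbor of $x$ unless $\beta(x+y,\cdot)=\lambda$. If $\lambda$ is not of the form $\beta(c,\cdot)$, then $C$ contains $A_x\cup\{x\}$ and we are done. Otherwise $\lambda$ vanishes on the radical $W$ of $\beta$, and the exceptional $y$ lie in a single coset of $W$. The dimension of $V/W$ is even, and is at least~$4$ because $\lambda\wedge\beta\ne0$. If it is at least~$6$, then a coset of $W$ is at most $\frac1{32}$ of $A$. So the neighbors of $x$ and $x'$ make up at least $\frac34-\frac2{32}$ of $A$.

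This leaves $\dim V/W=4$. Since $r_3-r_4\le r_1-r_2$, the index $3$ is not an even descent, and Lemma~\ref{LemWedge} applies to $L/x$. Its forms are $\lambda'=\beta(x,\cdot)$ and $\beta'=\beta+\lambda\wedge\lambda'$. Their product is $\lambda'\wedge\beta$, which is nonzero because $\beta$ has rank~$4$. Therefore $r_2=r_4$ and $q_4(x\wedge\cdot)=\lambda'\wedge\beta$. If $n=4$ we are in case (b).

Finally suppose $n\ge5$. The form $\lambda'\wedge\beta$ vanishes when an argument lies in $W$, while $q_4$ is nonzero on $L_4$. So $L_4/\m L_4$ maps isomorphically onto $V/W$, and $\beta$ is nondegenerate on it. Hence every norm generator of $L_4$ is good in $L_4$, and begins a good flag of $L$ through $L_4$. All these vectors lie in $C$. Vectors that differ by an element of $W$ have the same neighbors, so $C=A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM}
D. Allcock, I. Gal and A. Mark, The Conway-Sloane calculus for $2$-adic lattices, \emph{Enseign. Math.} {\bf66} (2020), 5--31.

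\bibitem{B1}
C. N. Beli, Integral spinor norm groups over dyadic local fields, \emph{J. Number Theory} {\bf102} (2003), 125--182.

\bibitem{B2}
C. N. Beli, A new approach to classification of integral quadratic forms over dyadic local fields, \emph{Trans. Amer. Math. Soc.} {\bf362} (2010), 1599--1617; arXiv:0903.3726.

\bibitem{B3}
C. N. Beli, Representations of quadratic lattices over dyadic local fields, arXiv:1905.04552.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{N}
M. Nicolas, A presentation of the symmetric Grothendieck-Witt group of local rings over $\F_2$, arXiv:2504.18909.

\bibitem{OM}
O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{RS}
R. Rogers and M. Schlichting, On the presentation of the Grothendieck-Witt group of symmetric bilinear forms over local rings, arXiv:2311.03962.

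\bibitem{W}
E. Witt, Theorie der quadratischen Formen in beliebigen K\"orpern, \emph{J. Reine Angew. Math.} {\bf176} (1937), 31--44.

\bibitem{Z}
S. Zemel, On lattices over valuation rings of arbitrary rank, arXiv:1308.3108.

\end{thebibliography}
\end{document}
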